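\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A sharp growth gap for infinite friezes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the growth of infinite friezes of positive integers without assuming periodicity. We show that a frieze is arithmetic if and only if it comes from a triangulated once-punctured disc. Its $N$th row is bounded by $N^{1+o(1)}$ if and only if it comes from a triangulation of the infinite cyclic cover of the disc with peripheral arcs of bounded length. For friezes with quiddity entries at most $K$, where $K\ge 7$, there is a threshold $\alpha_K$ such that no growth exponent strictly between $1$ and $\alpha_K$ occurs, while every exponent above $\alpha_K$ does. We prove that
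$\alpha_K=1+\frac{12}{\pi^2K}+\frac{288\log K}{\pi^4K^2}+O(K^{-2})$.
\end{abstract}

\maketitle

\section*{Introduction}
{\let\thefootnote\relax\footnotetext{\emph{Key words and phrases:} Infinite frieze, arithmetic frieze, triangulation, growth exponent, continued fraction.}}

Conway and Coxeter \cite{CC} matched finite friezes of positive integers with triangulated polygons. Friezes with infinitely many rows were introduced by Tschabold \cite{T}. She proved that a triangulation of the once-punctured disc $S_n^1$ with $n$ marked boundary points yields an $n$-periodic infinite frieze, and that this frieze is \emph{$n$-arithmetic}: every diagonal splits into $n$ arithmetic progressions \cite[Theorem~3.6, Proposition~3.11]{T}. She also noted that no non-periodic arithmetic frieze was known.

Baur, Parsons and Tschabold \cite{BPT} then realized all infinite friezes by triangulations of a strip, and Smith \cite{Sm} refined this to a bijection. A description by paths in the Farey graph is due to Short \cite{Sh}, building on \cite{MOT}. The result closest to ours is that of Baur, Fellner, Parsons and Tschabold \cite{BFPT}: a \emph{periodic} infinite frieze grows linearly if it comes from a punctured disc, and exponentially otherwise. Their growth coefficients have since been studied through cluster algebras, see \cite{GMV} and, most recently, \cite{BFPTY,PS}. These coefficients are defined only in the presence of a period.

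In this article we drop periodicity. Let $g(N)$ be the supremum of the $N$th row of an infinite frieze. We say that the frieze has \emph{growth exponent} $\alpha$ if $g(N)=N^{\alpha+o(1)}$. We say that it is of \emph{disc type} if it comes from a triangulation of the infinite cyclic cover of the punctured disc with peripheral arcs of bounded length. The periodic friezes of disc type are those constructed in \cite{T}. Our main result is that for each $K\ge7$ there is a number $\alpha_K>1$ such that the following hold for friezes with quiddity entries at most $K$.
\begin{itemize}
\item Friezes of disc type grow linearly. All others satisfy $g(N)\ge c(K,\alpha)N^\alpha$ for every $\alpha<\alpha_K$ and every $N$.
\item Every real number $\alpha>\alpha_K$ occurs as a growth exponent.
\item As $K\to\infty$,
\[
\alpha_K=1+\frac{12}{\pi^2K}+\frac{288\log K}{\pi^4K^2}+O\Bigl(\frac1{K^2}\Bigr).
\]
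\end{itemize}
We do not decide whether $\alpha_K$ itself occurs. We deduce two statements about arbitrary infinite friezes. First, a frieze is of disc type as soon as $g(N)\le N^{1+o(1)}$ along a subsequence, and this hypothesis is best possible. Second, the theorem of \cite{T} has a full converse: every $n$-arithmetic frieze comes from a triangulation of $S_n^1$. In particular, non-periodic arithmetic friezes do not exist.

Section~\ref{secprelim} sets up the relation between friezes, lattice vectors and triangulated polygons. In Section~\ref{secpolygons} we define $\alpha_K$ by an extremal problem for polygons and find its asymptotics (Theorem~\ref{thmasymptotics}). One bound comes from telescoping a double zeta function over a triangulation, and the matching bound from results of Hensley on continued fractions. In Section~\ref{secgap} we prove the lower bound for friezes that are not of disc type (Theorem~\ref{thmgap}). It is applied in Section~\ref{secarithmetic} to classify the friezes of linear growth and the arithmetic friezes (Theorems~\ref{thmlinear} and~\ref{thmarithmetic}). Finally, in Section~\ref{secconstruction} we realize all exponents above the threshold (Theorem~\ref{thmconstruction}).

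\section{Friezes and triangulated polygons}\label{secprelim}

Most of this section is standard, compare \cite{CC,MOT,Sh,Sm}. We give it in the form needed later.

\begin{defin}
An \emph{infinite frieze}, or simply a \emph{frieze}, is an array $\F=(m_{ij})_{j-i\ge-2}$ of integers with $m_{i,i-2}=0$, $m_{i,i-1}=1$ and $m_{ij}>0$ for $i\le j$, such that $m_{ij}m_{i+1,j+1}-m_{i+1,j}m_{i,j+1}=1$ for $j-i\ge-1$. Its \emph{quiddity row} is given by $a_i=m_{ii}$, and $\F$ is \emph{$K$-bounded} if $a_i\le K$ for all $i$. We write
\[
\e ij=m_{i+1,j-1}\quad(i\le j),\qquad g(N)=\sup_{i\in\Z}\,\e i{i+N}.
\]
The numbers $\e i{i+N}$ form the \emph{$N$th row}. If $\log g(N)/\log N$ converges to a real number $\alpha$, then $\alpha$ is the \emph{growth exponent} of $\F$.
\end{defin}

The \emph{basic frieze} has $a_i=2$ for all $i$, and $\e ij=j-i$. For a general frieze, choose $v_0,v_1\in\Z^2$ with $\det(v_0,v_1)=1$ and define vectors $v_j$, $j\in\Z$, by
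\begin{equation}\label{eqrec}
v_{j-1}+v_{j+1}=a_jv_j .
\end{equation}
The diagonals of $\F$ obey the same recurrence \cite[Lemma~1.7]{T}, so $\e ij=\det(v_i,v_j)$. This gives the Ptolemy relation
\begin{equation}\label{eqptolemy}
\e ik\e jl=\e ij\e kl+\e il\e jk\qquad(i\le j\le k\le l).
\end{equation}
Conversely, any sequence in $\Z^2$ with $\det(v_j,v_{j+1})=1$ and $\det(v_i,v_j)>0$ for $i<j$ defines a frieze.

\begin{defin}
A \emph{polygon} $P$ of \emph{length} $|P|=\ell\ge1$ is a triangulation of a convex polygon with vertices $0,1,\dots,\ell$. For $\ell=1$ it has no triangles and is called \emph{trivial}. The edges $(t-1,t)$ are its \emph{sides}, the edge $(0,\ell)$ is its \emph{base}, and $1,\dots,\ell-1$ are its \emph{inner} vertices. The \emph{degree} $\deg t$ is the number of triangles at $t$, and $P$ is \emph{$K$-bounded} if all degrees are at most $K$.

The \emph{labels} of $P$ are defined by $w_0=(1,0)$, $w_\ell=(0,1)$ and $w_y=w_x+w_z$ for each triangle $x<y<z$. The \emph{norm} of the vertex $t$ is the sum $|w_t|$ of the coordinates of $w_t$. The \emph{height} $H(P)$ is the largest norm.
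\end{defin}

Adding one triangle at a time, one sees that $\det(w_s,w_t)>0$ for $s<t$, that this determinant is $1$ for every edge, and that
\begin{equation}\label{eqlabels}
w_{t-1}+w_{t+1}=(\deg t)\,w_t\quad(0<t<\ell),\qquad w_1=(\deg 0,1),\qquad w_{\ell-1}=(1,\deg\ell).
\end{equation}

A triangle $x<y<z$ has \emph{base} $(x,z)$ and \emph{apex} $y$. Its \emph{children} are the triangles with bases $(x,y)$ and $(y,z)$, if present. The triangles thus form a binary tree, whose root we place in generation $1$. A set of triangles closed under taking parents is again a polygon, with the same labels at the remaining vertices and with no larger degrees.

We can \emph{glue} a polygon $P'$ along its base onto a side $(t-1,t)$ of $P$. A vertex with label $(\lambda,\mu)$ in $P'$ then receives the label $\lambda w_{t-1}+\mu w_t$. In the same way we can glue polygons onto all \emph{sides} $(t-1,t)$ of a frieze with vectors $u_t$, by inserting the vectors $\lambda u_{t-1}+\mu u_t$ and renumbering. The result is a frieze. By \eqref{eqlabels}, its quiddity entry at a new vertex is the degree of that vertex, while at an old vertex the degrees in the two adjacent polygons are added to the old entry. This is an iteration of the gluing in \cite[Section~2]{T}.

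\begin{lem}\label{lemgenerations}
A $K$-bounded polygon $P$ has at most $K\log_2H(P)$ generations of triangles.
\end{lem}

\begin{proof}
Let $\tau'$ be a descendant of the triangle $x<y<z$, lying $K$ generations later. Neither $x$ nor $z$ is a vertex of $\tau'$, as it would then belong to $K+1$ triangles. So both base vertices of $\tau'$ lie strictly between $x$ and $z$, and have norm at least $|w_y|$. Hence the norm of the apex at least doubles every $K$ generations. It equals $2$ at the root, so it is at least $2^{k/K}$ in generation $k$.
\end{proof}

We call $(x,z)$ a \emph{unit pair} of a frieze if $x<z$ and $\e xz=1$. Its \emph{length} is $z-x$.

\begin{lem}\label{lemunit}
Let $\F$ be a frieze.
\begin{enumerate}
\item[$a)$] If $i<j<k<l$, then $(i,k)$ and $(j,l)$ are not both unit pairs.
\item[$b)$] For each unit pair $(x,z)$ there is a polygon $P$ of length $z-x$ such that $v_{x+t}=\lambda v_x+\mu v_z$ whenever $w_t=(\lambda,\mu)$. If $\F$ is $K$-bounded, so is $P$.
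\item[$c)$] For each $x$ there are at most $a_x$ unit pairs $(x,z)$.
\end{enumerate}
\end{lem}

\begin{proof}
$a)$ The right-hand side of \eqref{eqptolemy} is at least $2$.

$b)$ We use induction on $z-x$ and may assume $z-x\ge2$. In the basis $v_x,v_z$, the vectors $v_j$ with $x<j<z$ have the positive coordinates $\e jz,\e xj$. The vector $v_x+v_z$ lies in the cone spanned by $v_{j-1}$ and $v_j$ for some $x<j\le z$, so it is a non-negative integer combination of them. If both coefficients were positive, its coordinate sum would be at least $3$. Being primitive, it therefore equals $v_y$ for some $x<y<z$. Now $(x,y)$ and $(y,z)$ are unit pairs, and induction gives $P$.

By \eqref{eqrec} and \eqref{eqlabels}, the inner degrees of $P$ are quiddity entries. If $d$ is the degree of the left base vertex, then $v_{x+1}=dv_x+v_z$, so $a_x=\e{x-1}{x+1}=d+\e{x-1}z>d$. The right base vertex is treated symmetrically.

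$c)$ The integer $d\in\{0,\dots,a_x-1\}$ determines $v_z$, and hence $z$.
\end{proof}

Let $I$ be a finite interval of integers. If the unit pairs have bounded length, we also allow $I=\Z$. By part $a)$, the unit pairs in $I$ that are maximal for inclusion of intervals form a chain of pairs $(s_{t-1},s_t)$ covering $I$. We call the increasing sequence $(s_t)$ the \emph{skeleton} of $I$. By maximality, the vectors $u_t=v_{s_t}$ satisfy
\begin{equation}\label{eqskeleton}
u_{t-1}+u_{t+1}=b_tu_t,\qquad b_t=\e{s_{t-1}}{s_{t+1}}\ge2 .
\end{equation}

\section{Polygons of bounded degree}\label{secpolygons}

The threshold depends on how long a $K$-bounded polygon of given height can be. From now on $K\ge3$ is an integer.

\begin{defin}
Let $\sigma_K$ be the infimum of all $\sigma>0$ for which $|P|/H(P)^\sigma$ is bounded on the set of $K$-bounded polygons. Put
\[
\alpha_K=\frac{2}{\max\{1,\sigma_K\}} .
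\]
\end{defin}

Since the labels of a polygon are distinct, $\sigma_K\le2$. We write $S_\sigma(P)=\sum_{t=0}^{|P|}|w_t|^{-\sigma}$.

\begin{lem}\label{lemsums}
If $S_\sigma$ is bounded on $K$-bounded polygons, then $\sigma\ge\sigma_K$. Conversely, it is bounded on them if $\sigma>\sigma_K$.
\end{lem}

\begin{proof}
The first claim follows from $|P|/H(P)^\sigma\le S_\sigma(P)$. For the second, choose $\sigma_K<\sigma'<\sigma$. For $X\ge1$, the triangles whose apex has norm at most $X$ form a $K$-bounded polygon of height at most $X$. So $P$ has $O(X^{\sigma'})$ vertices of norm at most $X$, uniformly in $P$. Now sum over dyadic ranges of the norm.
\end{proof}

\subsection{An upper bound for $\sigma_K$}

For $0<\theta<1$ and $a,b>0$, let
\[
\Phi(a,b)=\frac1{\Gamma(2-\theta)}\int_0^\infty\Bigl(\frac1{abx^2}-\frac1{(e^{ax}-1)(e^{bx}-1)}\Bigr)x^{1-\theta}\,dx .
\]
Up to sign, this is the continuation of $\sum_{k,l\ge1}(ka+lb)^{-s}$ to $s=2-\theta$. Three-term relations like the one below are well known from the work of Zagier \cite{Z} and Lewis and Zagier \cite{LZ}. Telescoping over the Farey tree is also a known device, see for example \cite{Ka}.

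\begin{lem}\label{lemphi}
The integral converges, and
\begin{enumerate}
\item[$a)$] $\Phi(a,a+b)+\Phi(a+b,b)=\Phi(a,b)+\zeta(2-\theta)\,(a+b)^{\theta-2}$,
\item[$b)$] $\displaystyle\theta(1-\theta)\,\Phi(a,b)\ge\frac12\Bigl(\frac1a+\frac1b\Bigr)\Bigl(\frac{a+b}2\Bigr)^{\theta-1}$,
\item[$c)$] $(1-\theta)\,\zeta(2-\theta)\le\zeta(2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $ye^{y/2}\le e^y-1\le ye^y$ for $y>0$, the bracket in the integral lies between
\[
\frac{1-e^{-(a+b)x/2}}{abx^2}\quad\text{and}\quad\frac{1-e^{-(a+b)x}}{abx^2}.
\]
Moreover $\int_0^\infty(1-e^{-cx})x^{-1-\theta}dx=c^\theta\,\Gamma(1-\theta)/\theta$ for $c>0$. This proves convergence and gives $\theta(1-\theta)\Phi(a,b)\ge\frac1{ab}\bigl(\frac{a+b}2\bigr)^\theta$, which is $b)$.

For $a)$, combine $\frac1{a(a+b)}+\frac1{(a+b)b}=\frac1{ab}$ with the identity
\[
\frac1{(X-1)(Y-1)}=\frac1{(X-1)(XY-1)}+\frac1{(XY-1)(Y-1)}+\frac1{XY-1}
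\]
for $X=e^{ax}$, $Y=e^{bx}$, and use $\int_0^\infty\frac{x^{s-1}}{e^{cx}-1}dx=\Gamma(s)\zeta(s)c^{-s}$ for $s>1$.

For $c)$, the last formula shows that $s\zeta(1+s)$ is the expectation of the increasing function $x/(1-e^{-x})$ under the gamma distribution $x^{s-1}e^{-x}dx/\Gamma(s)$ of shape $s>0$. A gamma variable of shape $1$ is distributed as the sum of independent gamma variables of shapes $1-\theta$ and $\theta$. So the expectation for $s=1-\theta$ is at most that for $s=1$.
\end{proof}

\begin{prop}\label{propupper}
Put $\kappa=4/(K+2)$, $\theta_0=\kappa/\zeta(2)$ and $\theta=\theta_0\kappa^{-\theta_0}$. Then $\theta_0<\theta<1$ and $\sigma_K\le2-\theta$.
\end{prop}

\begin{proof}
As $\kappa<1$ and $0<\theta_0<1$, we have $\theta>\theta_0$ and $\theta\zeta(2)=\kappa^{1-\theta_0}<1$. Let $P$ be a $K$-bounded polygon of length $\ell$. Put $q_t=|w_t|$ and $S=\sum_{0<t<\ell}q_t^{\theta-2}$. Building $P$ one triangle at a time, Lemma~\ref{lemphi}~$a)$ gives
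\begin{equation}\label{eqtelescope}
\sum_{t=1}^\ell\Phi(q_{t-1},q_t)=\Phi(1,1)+\zeta(2-\theta)\,S .
\end{equation}
Multiply by $\theta(1-\theta)$, apply Lemma~\ref{lemphi}~$b)$ on the left, and collect the two terms with the factor $1/q_t$ for each inner vertex $t$. By convexity of $x^{\theta-1}$ and by \eqref{eqlabels}, their sum is
\[
\frac1{2q_t}\Bigl[\Bigl(\frac{q_{t-1}+q_t}2\Bigr)^{\theta-1}+\Bigl(\frac{q_t+q_{t+1}}2\Bigr)^{\theta-1}\Bigr]
\ge q_t^{\theta-2}\Bigl(\frac{2+\deg t}4\Bigr)^{\theta-1}\ge\kappa^{1-\theta}q_t^{\theta-2}.
\]
The two terms belonging to the base vertices are positive. With Lemma~\ref{lemphi}~$c)$ we obtain
\[
\kappa^{1-\theta}S\le\theta(1-\theta)\Phi(1,1)+\theta\zeta(2)S=\theta(1-\theta)\Phi(1,1)+\kappa^{1-\theta_0}S .
\]
Since $\kappa^{1-\theta}>\kappa^{1-\theta_0}$, the sum $S_{2-\theta}(P)=S+2$ is bounded independently of $P$. Lemma~\ref{lemsums} completes the proof.
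\end{proof}

\subsection{A lower bound for $\sigma_K$}

For an integer $A\ge2$, let $\delta_A$ be the Hausdorff dimension of the set of irrationals in $(0,1)$ whose partial quotients are all at most $A$. We use three published facts, which are also collected in \cite[Section~1.1]{BK}.
\begin{itemize}
\item The number of reduced fractions $[0;c_1,\dots,c_r]\in(0,1)$ with all $c_k\le A$ and denominator less than $X$ is $\asymp X^{2\delta_A}$ as $X\to\infty$ (Hensley \cite{H1}).
\item $\delta_A=1-\frac6{\pi^2A}-\frac{72\log A}{\pi^4A^2}+O(A^{-2})$ (Hensley \cite{H2}).
\item $\delta_2=0.53\ldots>\frac12$ (Good \cite{G}).
\end{itemize}

\begin{prop}\label{proplower}
If $A\ge2$ and $K\ge2A+3$, then $\sigma_K\ge2\delta_A$.
\end{prop}

\begin{proof}
Name the triangles of the full binary tree by words in $\mathsf L$ and $\mathsf R$, recording the left and right children taken from the root. The left and right base vertices belong to the triangles $\mathsf L^k$ and $\mathsf R^k$, respectively, and the apex of $W$ belongs to $W$, $W\mathsf L\mathsf R^k$ and $W\mathsf R\mathsf L^k$, where $k\ge0$. Consider the triangles whose apex has norm at most $2X$ and whose word has no $A+1$ equal consecutive letters. They form a polygon $P$ of height at most $2X$ with degrees at most $2A+3$.

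The labels are those of the Stern--Brocot tree. So if $y/x=[0;c_1,\dots,c_r]$ in lowest terms, then $(x,y)$ labels the apex of the word obtained from $\mathsf L^{c_1}\mathsf R^{c_2}\mathsf L^{c_3}\cdots$ by deleting the last letter. Thus each fraction counted by Hensley gives its own triangle of $P$, and $|P|\gg X^{2\delta_A}$.
\end{proof}

\begin{thm}\label{thmasymptotics}
For all $K\ge3$ we have $\alpha_K>1+\frac{12}{\pi^2(K+2)}$. For $K\ge7$ we have $\alpha_K=2/\sigma_K<2$. As $K\to\infty$,
\[
\alpha_K=1+\frac{12}{\pi^2K}+\frac{288\log K}{\pi^4K^2}+O\Bigl(\frac1{K^2}\Bigr).
\]
\end{thm}

\begin{proof}
Proposition~\ref{propupper} gives $\alpha_K\ge2/(2-\theta)>1+\theta_0/2$, which is the first claim. For $K\ge7$, Proposition~\ref{proplower} gives $\sigma_K\ge2\delta_2>1$, which is the second. Finally, $2\delta_A\le\sigma_K\le2-\theta$ with $A=\lfloor(K-3)/2\rfloor$. Here $\theta=\theta_0+\theta_0^2\log K+O(K^{-2})$ and $\theta_0=\frac{24}{\pi^2K}+O(K^{-2})$. So both $2\delta_A$ and $2-\theta$ are of the form
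\[
2-\frac{24}{\pi^2K}-\frac{576\log K}{\pi^4K^2}+O\Bigl(\frac1{K^2}\Bigr).\qedhere
\]
\end{proof}

\section{The growth gap}\label{secgap}

We view the infinite cyclic cover of the punctured disc as a strip with lower vertices $\Z$ and a single upper vertex.

\begin{defin}
A \emph{bounded triangulation} $\T$ of the strip consists of a strictly increasing sequence of integers $(s_t)_{t\in\Z}$ with bounded gaps, a \emph{bridging arc} from each $s_t$ to the upper vertex, and for each $t$ a polygon $P_t$ on the vertices $s_{t-1},\dots,s_t$. We denote by $\F_\T$ the frieze obtained by gluing $P_t$ onto the side $(t-1,t)$ of the basic frieze for all $t$. Such friezes are said to be of \emph{disc type}.
\end{defin}

The quiddity entry $a_j$ of $\F_\T$ is the number of triangles of $\T$ at $j$. The bounded triangulations invariant under $j\mapsto j+n$ are exactly the lifts of the triangulations $\Pi$ of $S_n^1$, and for them $\F_\T$ is the frieze $\F_\Pi$ of \cite{T}; see \cite[Theorem~4.13, Lemma~4.14]{T}, with the upper vertices identified.

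The proof of the gap has two steps. A diagonal of a $K$-bounded frieze contains few small entries. If the frieze is not of disc type, then each row contains many entries that dominate products of entries from two diagonals.

\begin{lem}\label{lemdiagonal}
Let $\sigma>\max\{1,\sigma_K\}$. There is a constant $C=C(K,\sigma)$ such that, for every $K$-bounded frieze and every $p\in\Z$,
\[
\sum_{j>p}\e pj^{-\sigma}\le C\qquad\text{and}\qquad\sum_{i<p}\e ip^{-\sigma}\le C .
\]
\end{lem}

\begin{proof}
By reflection it suffices to treat the first sum. Fix $J>p+1$, let $p+1=s_0<\dots<s_k=J$ be the skeleton of $\{p+1,\dots,J\}$, and put $r_t=\e p{s_t}$. Then $1=r_0\le r_1$, and the differences $r_{t+1}-r_t$ are non-decreasing by \eqref{eqskeleton}. So $(r_t)$ starts with a run of $1$'s and increases strictly afterwards. The run has at most $K$ terms by Lemma~\ref{lemunit}~$c)$. Hence $\sum_tr_t^{-\sigma}\le K+\zeta(\sigma)$.

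Let $P$ be the $K$-bounded polygon of the unit pair $(s_{t-1},s_t)$. If $j$ has label $(\lambda,\mu)$ in $P$, then $\e pj=\lambda r_{t-1}+\mu r_t\ge(\lambda+\mu)r_{t-1}$. So the indices $s_{t-1}\le j\le s_t$ contribute at most $r_{t-1}^{-\sigma}S_\sigma(P)$. By Lemma~\ref{lemsums}, summing over $t$ gives a bound depending only on $K$ and $\sigma$.
\end{proof}

\begin{lem}\label{lempinch}
Suppose that $\F$ is not of disc type, and let $N\ge2$. Then there is $p\in\Z$ such that
\[
\e ij\ge\e ip\e pj\qquad\text{whenever }i<p<j\text{ and }j-i\le N .
\]
\end{lem}

\begin{proof}
\emph{Case 1: There is a unit pair $(x,z)$ of length at least $2N$.} By Lemma~\ref{lemunit}~$b)$, $v_y=v_x+v_z$ for some $x<y<z$. After a reflection we may assume $y-x\ge N$. Take $p=x$. Then $p<j\le y$, so $v_j=\lambda v_p+\mu v_y$ with $\lambda\ge0$ and $\mu=\e pj$. Therefore
\[
\e ij=(\lambda+\mu)\e ip+\mu\e iz\ge\e ip\e pj .
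\]

\emph{Case 2: All unit pairs have length less than $2N$.} Let $(s_t)$ be the skeleton of $\Z$, with $u_t$ and $b_t$ as in \eqref{eqskeleton}. If all $b_t$ were $2$, then $\F$ would be of disc type by Lemma~\ref{lemunit}~$b)$. So we may assume $b_0\ge3$. Take $p=s_0$, and put $f=u_1-u_0$ and $f'=u_{-1}-u_0$. We have
\[
u_{t+1}-u_t=(u_t-u_{t-1})+(b_t-2)u_t .
\]
By induction, $u_t$ and $u_{t+1}-u_t$ are non-negative combinations of $u_0$ and $f$ for all $t\ge0$. By Lemma~\ref{lemunit}~$b)$, the same holds for $v_j$. Thus $v_j=\lambda u_0+\mu f$ and, symmetrically, $v_i=\lambda'u_0+\mu'f'$, with non-negative coefficients. Since $\det(f',u_0)=\det(u_0,f)=1$ and $\det(f',f)=b_0-2$, we get $\mu=\e pj$, $\mu'=\e ip$ and
\[
\e ij=\lambda'\mu+\lambda\mu'+(b_0-2)\mu\mu'\ge\e ip\e pj.\qedhere
\]
\end{proof}

\begin{thm}\label{thmgap}
Let $K\ge3$ and $0<\alpha<\alpha_K$. There is a constant $c=c(K,\alpha)>0$ such that every $K$-bounded frieze that is not of disc type satisfies
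\[
g(N)\ge cN^\alpha\qquad\text{for all }N\ge1 .
\]
\end{thm}

\begin{proof}
As $g(1)=1$, we may assume $N\ge2$. Put $\sigma=2/\alpha>\max\{1,\sigma_K\}$ and choose $p$ as in Lemma~\ref{lempinch}. By the Cauchy--Schwarz inequality and Lemma~\ref{lemdiagonal},
\[
(N-1)\,g(N)^{-\sigma/2}\le\sum_{p-N<i<p}\e ip^{-\sigma/2}\e p{i+N}^{-\sigma/2}\le C .
\]
Hence $g(N)\ge\bigl((N-1)/C\bigr)^\alpha\ge(2C)^{-\alpha}N^\alpha$.
\end{proof}

\begin{rem}
The constant $c$ does not depend on the frieze. So a single row whose entries are all below $cN^\alpha$ already forces a $K$-bounded frieze to be of disc type.
\end{rem}

\section{Linear and arithmetic friezes}\label{secarithmetic}

In this section no bound on the quiddity row is assumed. Let $\T$ be a bounded triangulation, and take $u_t=(1,t)$ as the vectors of the basic frieze. The vectors of $\F_\T$ are then $v_j=h_j\cdot(1,x_j)$, where $h_j$ is the norm of $j$ in a polygon $P_t$ containing it, $x_j\in\mathbb Q$, and $x_{s_t}=t$. Consequently
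\begin{equation}\label{eqdisc}
\e ij=h_ih_j(x_j-x_i),\qquad x_{j+1}-x_j=\frac1{h_jh_{j+1}} .
\end{equation}

\begin{thm}\label{thmlinear}
For an infinite frieze $\F$ the following are equivalent.
\begin{enumerate}
\item[$a)$] $\F$ is of disc type.
\item[$b)$] There is a constant $C$ such that, for all $N\ge1$, every entry of the $N$th row lies between $N/C$ and $CN$.
\item[$c)$] $\liminf_{N\to\infty}\log g(N)/\log N\le1$.
\end{enumerate}
\end{thm}

\begin{proof}
If $a)$ holds, the polygons have bounded length, so the $h_j$ are bounded. Then \eqref{eqdisc} gives $b)$ with $C=\max_jh_j^2$. Clearly $b)$ implies $c)$.

Assume $c)$. Then $g(N)$ is finite for some $N\ge3$. Applying \eqref{eqptolemy} to $i-1<i+1<i-1+N<i+1+N$ gives $a_i\le a_ia_{i+N}\le g(N)^2$ for all $i$. So $\F$ is $K$-bounded for some $K\ge3$. Since $\alpha_K>1$, Theorem~\ref{thmgap} yields $a)$.
\end{proof}

As in \cite[Definition~3.10]{T}, a frieze is \emph{$n$-arithmetic} if $(\e p{j+ln})_{l\ge0}$ is an arithmetic progression for all $p\le j$.

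\begin{thm}\label{thmarithmetic}
An infinite frieze is $n$-arithmetic if and only if it equals $\F_\Pi$ for a triangulation $\Pi$ of $S_n^1$. In particular, every $n$-arithmetic frieze is $n$-periodic.
\end{thm}

\begin{proof}
If $\T$ is the lift of a triangulation with $r$ bridging arcs, then $h_{j+n}=h_j$ and $x_{j+n}=x_j+r$. So \eqref{eqdisc} gives $\e p{j+ln}=\e pj+l\,rh_ph_j$. This recovers \cite[Propositions~3.11 and~5.4]{T}.

Conversely, let $\F$ be $n$-arithmetic. Fix $p$, put $q_j=\e pj$, and write $q_{j+ln}=q_j+ld_j$ for $j\ge p$ and $l\ge0$. Positivity gives $d_j\ge0$. For $j>p$ we have
\[
v_j=q_jv_{p+1}-\e{p+1}jv_p,\qquad 0\le\e{p+1}j=a_pq_j-\e{p-1}j<a_pq_j .
\]
The vectors $v_j$ are distinct, so $(q_j)$ takes each value only finitely often. Hence all $d_j$ are positive. For $j>p$, the recurrence \eqref{eqrec} gives
\[
a_{j+ln}\,(q_j+ld_j)=q_{j-1}+q_{j+1}+l\,(d_{j-1}+d_{j+1})\qquad(l\ge0).
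\]
Thus the integers $a_{j+ln}$ converge as $l\to\infty$, and so equal a constant $a$ for large $l$. The right-hand side and $a(q_j+ld_j)$ are affine functions of $l$ that agree for large $l$, hence for all $l$. Therefore $a_{j+ln}=a$ for all $l\ge0$. As $p$ was arbitrary, $\F$ is $n$-periodic.

Up to translation, the entries of $\F$ now lie in $n^2$ arithmetic progressions, so $g(N)=O(N)$. By Theorem~\ref{thmlinear}, $\F=\F_\T$ for a bounded triangulation $\T$. The edges of the polygons of $\T$ are unit pairs. Any other pair $i<j$ either crosses such an edge, or equals $(s_t,s_{t'})$ with $\e ij=t'-t\ge2$. By Lemma~\ref{lemunit}~$a)$, these edges are exactly the unit pairs, and $(s_t)$ is the skeleton of $\Z$. So $\T$ is determined by $\F$. It is therefore invariant under $j\mapsto j+n$, and is the lift of a triangulation of $S_n^1$.
\end{proof}

\begin{ex}
Gluing single triangles onto an arbitrary set of sides of the basic frieze gives uncountably many non-periodic friezes of linear growth.

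Next, let $a_0=3$ and $a_i=2$ otherwise, as in \cite[Section~2]{BPT}. Then $\e ij=j-i+|i|j$ for $i<0<j$, and $\e ij=j-i$ otherwise. Every diagonal is eventually an arithmetic progression, yet $g(N)=N+\lfloor N^2/4\rfloor$. So conditions on the tails of the individual diagonals would not suffice in Theorems~\ref{thmlinear} and~\ref{thmarithmetic}.
\end{ex}

\section{Friezes of prescribed growth}\label{secconstruction}

We now show that the exponent in Theorem~\ref{thmgap} is optimal, and that there are no further gaps.

\begin{thm}\label{thmconstruction}
Let $K\ge7$ and $\alpha>\alpha_K$. Then there is a $K$-bounded frieze with growth exponent $\alpha$.
\end{thm}

For the proof we fix $K$ and put $\sigma=2/\alpha$. By Theorem~\ref{thmasymptotics}, $0<\sigma<\sigma_K$. Implied constants may depend on $K$ and $\sigma$. The plan is to glue long polygons of small height onto each other repeatedly. To control \emph{every} entry of a row, the sizes of the glued polygons must increase gradually from both ends.

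\subsection{Plugs and frames}

\begin{defin}
A \emph{plug} is a $K$-bounded polygon whose base vertices have degree at most $2$. A system of \emph{ports} of a plug is a set of pairwise vertex-disjoint sides whose endpoints are inner vertices of degree at most $2$.
\end{defin}

Gluing plugs onto ports of a plug yields a plug. Gluing plugs onto the sides of the basic frieze yields a $K$-bounded frieze, since the old vertices get quiddity entries at most $6$.

\begin{lem}\label{lemblock}
There is a plug $B$ with a system of $M+2$ ports, where $M>H(B)^\sigma$.
\end{lem}

\begin{proof}
Choose $\sigma<\sigma'<\sigma_K$. There are $K$-bounded polygons $P$ of arbitrarily large height $H$ with $|P|\ge H^{\sigma'}$. Fewer than $2K$ triangles of $P$ contain a base vertex. Every other triangle lies in the subpolygon cut off by the edge opposite to the base vertex in one of these triangles other than the root. So some such triangle $\tau$ cuts off a subpolygon with $\gg H^{\sigma'}$ triangles. This subpolygon, together with $\tau$ and the parent of $\tau$, forms a polygon $P'$ whose base vertices have degrees $2$ and $1$. Thus $P'$ is a plug. Norms in $P'$ are at most the corresponding norms in $P$, so $H(P')\le H$.

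By Lemma~\ref{lemgenerations}, some generation of $P'$ has $\gg H^{\sigma'}/\log H$ triangles. Select at least half of them, with pairwise distinct parents. Let $B$ consist of the selected triangles and their ancestors in $P'$. In $B$, the apex of a selected triangle has degree $1$, the apex of its parent has degree $2$, and the two are joined by a side. These sides form a system of ports. For large $H$ their number exceeds $H^\sigma+2\ge H(B)^\sigma+2$.
\end{proof}

The selection by size in the next proof is similar to the one in \cite[Section~3]{BK}.

\begin{lem}\label{lemframe}
There is an integer $D$ such that, for all large $n$, there exist a number $Q_n$ and a plug $G_n$ with a system of ports satisfying the following.
\begin{enumerate}
\item[$a)$] $\log Q_n\asymp n^2$, \ $|G_n|\le Dn^2Q_n^\sigma$ \ and \ $H(G_n)\le DQ_n$.
\item[$b)$] At least $Q_n^\sigma$ ports are \emph{deep}, meaning that both endpoints have norm at least $Q_n$.
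\item[$c)$] Among any $D$ consecutive sides there is a port.
\end{enumerate}
\end{lem}

\begin{proof}
Call all ports of $B$ except the first and the last \emph{free}. Start with $B$, glue a copy of $B$ onto each free port, and repeat until there are $n^2$ layers of copies. The resulting polygon has height at most $H(B)^{n^2}$, and its last layer has $M^{n^2}$ free ports. Define the size of a port to be the smaller of the norms of its endpoints. There is a power of two $Q_n\le H(B)^{n^2}$ such that at least
\[
\frac{M^{n^2}}{1+n^2\log_2H(B)}
\]
of these ports have size in $[Q_n,2Q_n)$. This number is at most $4Q_n^2$, since ports are disjoint and labels are distinct. So $\log Q_n\asymp n^2$. For large $n$ the same number exceeds $Q_n^\sigma+1$, because $M>H(B)^\sigma$.

Select $\lceil Q_n^\sigma\rceil$ of these ports, and keep only the copies of $B$ on the chains leading from the first copy to a selected port. Let $G_n$ be the resulting plug. As its ports we take all ports of kept copies onto which no kept copy is glued. Then $b)$ holds. At most $n^2\lceil Q_n^\sigma\rceil$ copies are kept, so $|G_n|\le2|B|n^2Q_n^\sigma$. A selected port lies strictly between the base vertices of each kept copy, so these vertices have norm less than $2Q_n$. Hence $H(G_n)\le2H(B)Q_n$.

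For $c)$, walk along the sides of $G_n$ from left to right. Consecutive sides belong to the same copy, or to two copies one of which is glued directly onto the other. After entering a copy from the previous layer, we meet its first port before changing copies again. Before returning from a copy to the previous layer, we meet its last port, and no change of copy occurs in between. Both are ports of $G_n$. So in a run of sides without a port, a return can only be the first change of copy, and an entry can only be the last. Such a run meets at most three copies and has at most $3|B|$ sides. Thus $D=3|B|+2H(B)$ has all the required properties.
\end{proof}

\subsection{The construction}

Fix $n_0\ge2$ such that, for $n\ge n_0$, Lemma~\ref{lemframe} applies and $Q_n^\sigma\ge4n$. We define plugs $R_n$ recursively, taking $R_0,\dots,R_{n_0}$ to be trivial. For $n\ge n_0$, number the ports of $G_n$ from left to right by $1,\dots,k$, and put
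\[
\nu(t)=\begin{cases}
\min\{t,\,k+1-t,\,n\}&\text{if port $t$ is deep},\\
\min\{t,\,k+1-t,\,n-1\}&\text{otherwise}.
\end{cases}
\]
Let $R_{n+1}$ be obtained by gluing $R_{\nu(t)}$ onto port $t$, for every $t$. We call $G_n$ the \emph{frame} of $R_{n+1}$, and regard its other sides as carrying trivial polygons.

Finally, let $\F$ be the frieze obtained by gluing $R_{|t|}$ onto the side $(t-1,t)$ of the basic frieze, for every $t\in\Z$. It is $K$-bounded. Its \emph{frame} is the basic frieze, all of whose sides count as ports.

Write $L_n=|R_n|$, $H_n=\max_{l\le n}H(R_l)$ and $\Lambda_n=\sum_{n_0\le l<n}\log Q_l$. Let $c_n$ be the number of ports of $G_n$ with $\nu(t)=n$. These ports are deep, and we call the copies of $R_n$ on them \emph{principal}. For $n\ge n_0$ we have $c_n\ge Q_n^\sigma-2n\ge Q_n^\sigma/2\ge2$. So $(L_n)$ is non-decreasing, and
\begin{equation}\label{eqlengths}
c_nL_n\le L_{n+1}\le\min\bigl\{|G_n|L_n,\ c_nL_n+|G_n|L_{n-1}\bigr\},\qquad H_{n+1}\le DQ_nH_n .
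\end{equation}
With Lemma~\ref{lemframe}~$a)$ this gives, as $n\to\infty$,
\begin{equation}\label{eqscales}
\begin{gathered}
\Lambda_n\asymp n^3,\qquad\Lambda_{n+1}-\Lambda_n=O(n^2),\\
\log L_n=\sigma\Lambda_n+O(n\log n),\qquad\log H_n\le\Lambda_n+O(n).
\end{gathered}
\end{equation}

\begin{lem}\label{lemends}
For each $\beta>1/\sigma$ there is a constant $C$ such that, for all $n$, the labels of $R_n$ satisfy
\[
|w_j|\le C\bigl(1+\min\{j,L_n-j\}\bigr)^\beta\qquad(0\le j\le L_n).
\]
\end{lem}

\begin{proof}
By \eqref{eqscales}, we can choose $C\ge1$ with $K^{D(t+1)}H_{t+2}\le CL_t^\beta$ for all $t\ge0$. The claim is clear for trivial polygons. Let $j$ be a vertex of $R_{n+1}$, where $n\ge n_0$. We show that $|w_j|\le C(1+j)^\beta$; the argument from the right end is symmetric. Let $t$ be the number of ports of $G_n$ whose right endpoint is $j$ or lies to the left of $j$. Note that the first $n-1$ ports carry $R_1,\dots,R_{n-1}$.

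If $t\ge n-1$, then $j\ge L_{n-1}$ and $|w_j|\le H_{n+1}\le CL_{n-1}^\beta$.

If $t<n-1$, then $1+j\ge L_t$. The vertex $j$ lies in a polygon of height at most $H_{t+1}$ carried by port $t+1$ or by an earlier side. By Lemma~\ref{lemframe}~$c)$, this is one of the first $D(t+1)$ sides of $G_n$. By \eqref{eqlabels}, norms grow by a factor of at most $K$ from one vertex of $G_n$ to the next. Hence $|w_j|\le K^{D(t+1)}H_{t+1}\le CL_t^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmconstruction}]
We show that $\F$ has growth exponent $2/\sigma=\alpha$.

\emph{Upper bound.} Fix $\beta>1/\sigma$, and let $N=j-i\ge2$. The \emph{pieces} of $\F$ are $\F$ itself and, recursively, the polygons carried by the sides of the frame of a piece. Consider the smallest piece containing both $i$ and $j$. It is non-trivial, so it has a frame. Let $u_s$ denote the vector of $\F$ at the vertex $s$ of this frame. By minimality, $i$ and $j$ lie in polygons carried by sides $(x-1,x)$ and $(z-1,z)$ of the frame with $x<z$. The vertex $i$ is within $N$ of the right end of its polygon, and $j$ is within $N$ of the left end of its polygon. By Lemma~\ref{lemends},
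\[
v_i=\lambda u_{x-1}+\mu u_x,\qquad v_j=\lambda'u_{z-1}+\mu'u_z,
\]
with non-negative coefficients such that $\lambda+\mu$ and $\lambda'+\mu'$ are at most $C(1+N)^\beta$. Hence
\begin{equation}\label{eqpair}
\e ij\le C^2(1+N)^{2\beta}\Delta,\qquad\text{where }\Delta=\max_{x-1\le s<s'\le z}\det(u_s,u_{s'}).
\end{equation}

Let $r$ be the largest index with $L_r\le N$. By \eqref{eqscales}, $r=O((\log N)^{1/3})$. Let $h$ be the number of ports of the frame strictly between the two sides. Each of them carries a polygon $R_\nu$ of length at most $N$, so $\nu\le r$.

Suppose the frame is the basic frieze, or is $G_n$ with $n>r+1$. Then at most $2r+1$ ports have $\nu\le r$, so $h\le2r+1$. As any $D$ consecutive sides include a port, $z-x\le D(h+1)$. The three-term recurrence for the $u_s$ has coefficients at most $K$, so $\Delta\le K^{z-x}\le K^{D(2r+2)}$. Otherwise the frame is $G_n$ with $n\le r+1$, and $\Delta\le H(G_n)^2=e^{O(r^2)}$.

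In both cases $\log\Delta=O((\log N)^{2/3})$, uniformly in $i$. So \eqref{eqpair} gives $g(N)\le N^{2\beta+o(1)}$. Letting $\beta$ decrease to $1/\sigma$, we obtain $\limsup\log g(N)/\log N\le2/\sigma$.

\emph{Lower bound.} For $n>n_0$, \eqref{eqlengths} and Lemma~\ref{lemframe}~$a)$ give
\[
1\le\frac{L_{n+1}}{c_nL_n}\le1+\frac{|G_n|}{c_nc_{n-1}}\le1+4Dn^2Q_{n-1}^{-\sigma},
\]
and $\sum_nn^2Q_{n-1}^{-\sigma}$ converges. So we can fix $n_1>n_0$ with $L_{n_1}\ge10$ and $\prod_{n\ge n_1}(c_nL_n/L_{n+1})\ge\frac9{10}$. Call the inner vertices of $R_{n_1}$ \emph{good}. For $n\ge n_1$, let the good vertices of $R_{n+1}$ be the good vertices of its principal copies of $R_n$. For $n\ge n_1$, the number of good vertices of $R_n$ is then
\[
(L_{n_1}-1)\prod_{n_1\le l<n}c_l\ \ge\ \Bigl(\frac9{10}\Bigr)^2L_n\ >\ \frac45L_n .
\]
Principal copies sit on deep ports, so a good vertex of $R_n$ has norm at least $e^{\Lambda_n-\Lambda_{n_1}}$. It is an inner vertex of a plug, so by \eqref{eqlabels} its label has slope between $\frac12$ and $2$. Thus both coordinates of the label are at least $\frac13e^{\Lambda_n-\Lambda_{n_1}}$.

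Given a large $N$, choose $n\ge n_1$ with $L_n\le N<L_{n+1}$. Consider a copy of $R_{n+2}$ in $\F$; its length $L$ exceeds $2N$. Fewer than $L/5$ of its first $L$ vertices fail to be good, and these $L$ vertices contain more than $L/2$ pairs $(i,i+N)$. So in one such pair both vertices are good. They are good vertices of copies of $R_n$, and these copies are distinct because $N\ge L_n$. Let their bases in $\F$ be $(x,z)$ and $(x',z')$, where $z\le x'$. Then $v_i=\lambda v_x+\mu v_z$ and $v_{i+N}=\lambda'v_{x'}+\mu'v_{z'}$, where the coefficients are the labels in $R_n$. All four terms in the expansion of $\det(v_i,v_{i+N})$ are non-negative, so
\[
g(N)\ge\e i{i+N}\ge\lambda\mu'\e x{z'}\ge\tfrac19\,e^{2(\Lambda_n-\Lambda_{n_1})}.
\]
By \eqref{eqscales}, $\log N\sim\sigma\Lambda_n$. Hence $\liminf\log g(N)/\log N\ge2/\sigma$.
\end{proof}

Combining the results of this article gives the following description of the possible growth exponents.

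\begin{cor}\label{corspectrum}
\leavevmode
\begin{enumerate}
\item[$a)$] For $K\ge7$, the set of growth exponents of $K$-bounded friezes is $\{1\}\cup(\alpha_K,\infty)$ or $\{1\}\cup[\alpha_K,\infty)$.
\item[$b)$] The set of growth exponents of all infinite friezes is $[1,\infty)$.
\item[$c)$] Let $f\colon\Z_{>0}\to[1,\infty)$. Every frieze with $g(N)=O(f(N))$ is of disc type if and only if $\liminf_{N\to\infty}\log f(N)/\log N\le1$.
\end{enumerate}
\end{cor}

\begin{proof}
Part $a)$ follows from Theorems~\ref{thmgap}, \ref{thmlinear} and~\ref{thmconstruction}. Since $\alpha_K\to1$ by Theorem~\ref{thmasymptotics}, every exponent $\alpha\ge1$ occurs, and Theorem~\ref{thmlinear} excludes smaller ones. This is $b)$. In $c)$, sufficiency is Theorem~\ref{thmlinear}. If the lower limit exceeds $1$, then $b)$ provides a frieze whose exponent lies strictly between $1$ and this limit. It satisfies $g(N)=O(f(N))$ and is not of disc type.
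\end{proof}

\end{document}
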